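\documentclass[aps,twocolumn,pre]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Refcite}[1]{Ref.~\cite{#1}}
\newcommand{\Eqref}[1]{Eq.~\eqref{#1}}
\newcommand{\Secref}[1]{Sec.~\ref{#1}}
\newcommand{\Appref}[1]{Appendix~\ref{#1}}
\newcommand{\rvec}{\mathbf{r}}
\newcommand{\xvec}{\mathbf{x}}
\newcommand{\yvec}{\mathbf{y}}
\newcommand{\fvec}{\mathbf{f}}
\newcommand{\Fvec}{\mathbf{F}}
\newcommand{\evec}{\mathbf{e}}
\newcommand{\Real}{\mathbb{R}}

\begin{document}

\title{Classification of conservative force laws in many-body dissipative particle dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Many-body dissipative particle dynamics lets the force between two
particles depend on the local densities around them. Such a force
need not have a potential, and the known conditions for one to exist
concern particular functional forms. We solve the problem without an
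ansatz. In three or more dimensions, for any mixture and any finite
set of finite-range radial weight functions, a central pair force
that depends on the separation and on the densities at its two ends
is conservative if and only if it derives from one-body embedding
energies plus pair potentials. Even Newton's third law is a
consequence. For the standard one-component model the conclusion
holds for every fixed number of particles $N\ge4$ and fails for
$N=3$, so the customary three-particle test cannot settle the
question. Under further hypotheses we extend the classification to
one and two dimensions, and to non-central forces built from vector
and tensor densities.
\end{abstract}

\maketitle

\section{Introduction}
Much of the physics of soft matter takes place on scales too large for
atomistic simulation and too small for a deterministic continuum
theory. Particle models reach these scales by letting each particle
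stand for many atoms. In dissipative particle dynamics (DPD) the
particles interact through soft pair forces and a momentum-conserving
thermostat \cite{HK92}. When the soft forces have a potential the
Gibbs distribution is stationary \cite{EW95}, and equilibrium
statistical mechanics applies. The price of this simplicity is an
equation of state that is nearly quadratic in the density
\cite{GW97}.

Many-body DPD (MDPD) lifts that restriction by giving each particle an
energy that depends on a locally sampled density \cite{PF01, TNM02,
W03}. The same construction underlies the embedded atom method
\cite{DB84}, smoothed particle hydrodynamics (SPH) and its fluctuating
version \cite{M05, ER03}, and bottom-up coarse graining with local
density potentials \cite{SS16, LDN26}. The resulting forces are
pairwise, and it is tempting to adjust them directly, for instance by
changing a weight function or introducing a mixing rule. One must
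then ask whether a potential still exists. The question has returned
with machine-learned models that predict forces without an energy
\cite{BLC24}, for which numerical integrability tests are being
developed \cite{HD26}.

The answers known to us concern special families. Warren \cite{W03}
stated that, for an amplitude that is a sum of two one-particle terms,
the weight function of the force must be proportional to the
derivative of the weight function of the density. He later used three
collinear particles to prove a no-go theorem for a linear amplitude
with species-dependent coefficients \cite{W13}. Espa\~nol and Warren
\cite{EW17} applied that method to forces of the product form
$A(d_i,d_j)\,\omega(r_{ij})$. They established the proportionality
under the assumption $A=g(d_i)+g(d_j)$, and excluded non-linear
amplitudes $g(d_i+d_j)$ for the proportional weight. Vanya and
Elliott \cite{VE19} avoided the no-go theorem by making the weight
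functions and embedding energies depend on species. These works leave
open whether there are conservative laws of some other kind.

Here we show that there are none. We assume neither a product form
nor an additive amplitude, and we allow any number of species and of
densities. We also show that three particles are too few to decide
the matter, even for product laws, and that four suffice in the
standard model. We take from \Refcite{W13} the strategy of testing
integrability on well chosen configurations. The configurations are
different, and they work with arbitrarily many particles present.

The paper is arranged as follows. \Secref{Sec:model} defines the
force laws, \Secref{Sec:results} states the results, and
\Secref{Sec:uses} applies them to laws found in the literature. Open
questions are collected in \Secref{Sec:conclusions}. The proofs are
in the appendices.

\section{The MDPD model}\label{Sec:model}
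Consider particles at distinct points $\rvec_i$ of $\Real^n$, each
belonging to one of finitely many species $\alpha,\beta,\dots$.
Particle $i$ carries a vector of $m$ local densities,
\begin{equation}
  d_i=\sum_{j\ne i}W_{\alpha_i\alpha_j}(r_{ij}),
  \label{dens}
\end{equation}
where $r_{ij}=|\rvec_i-\rvec_j|$ and $m$ may depend on the species
$\alpha_i$. The weight functions $W_{\alpha\beta}$ are continuously
differentiable for $r>0$ and vanish for $r\ge R$. They are otherwise
arbitrary. In particular their components may change sign and have
different ranges, so total densities, partial densities and densities
sampled on several scales are all included.

The potential of the embedded atom form is
\begin{equation}
  V=\sum_i\psi_{\alpha_i}(d_i)+\sum_{i<j}u_{\alpha_i\alpha_j}(r_{ij}),
  \label{eam}
\end{equation}
with $u_{\alpha\beta}=u_{\beta\alpha}$. It gives forces
$\Fvec_i=\sum_{j\ne i}f_{ij}\evec_{ij}$, where
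$\evec_{ij}=(\rvec_i-\rvec_j)/r_{ij}$ and, for $i$ of species $\alpha$
and $j$ of species $\beta$,
\begin{align}
  f_{ij}={}&-\nabla\psi_\alpha(d_i)\cdot W'_{\alpha\beta}(r_{ij})
  -\nabla\psi_\beta(d_j)\cdot W'_{\beta\alpha}(r_{ij})\nonumber\\
  &-u'_{\alpha\beta}(r_{ij}).
  \label{eamforce}
\end{align}

We compare this with the most general central force that can be
computed from the same data,
\begin{equation}
  f_{ij}=f_{\alpha\beta}(d_i,d_j,r_{ij}).
  \label{law}
\end{equation}
We require only that $f_{\alpha\beta}(a,b,r)$ and its first
derivatives in $a$ and $b$ be jointly continuous on an open set
containing the \emph{attainable} arguments, meaning those that occur
in some configuration. No derivative in $r$ is needed, so the usual
kink at the cutoff is allowed. We do not assume $f_{ij}=f_{ji}$.
Laws that agree on the attainable arguments are regarded as equal.

A law is \emph{conservative for a given system} if
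$\Fvec_i=-\partial V/\partial\rvec_i$ for some continuously
differentiable function $V$ of the positions, of any form. We call it
\emph{conservative} if this holds for every finite system.

\section{Conservative force laws}\label{Sec:results}

\subsection{Mixtures in three dimensions}
\emph{Theorem 1:} Let $n\ge3$. The law in \Eqref{law} is conservative
if and only if it has the form of \Eqref{eamforce} for some functions
$\psi_\alpha$ and $u_{\alpha\beta}$.

Here $u_{\alpha\beta}$ is continuously differentiable, and
$\psi_\alpha$ is a single-valued function on the attainable densities
such that $\psi_\alpha(d_i)$ is continuously differentiable in the
distances entering $d_i$. The term
$\nabla\psi_\alpha\cdot W'_{\alpha\beta}$ stands for its derivative
with respect to $r_{ij}$. By the inverse function theorem
$\nabla\psi_\alpha$ is an ordinary gradient whenever the vectors $W'$
of the neighbours span $\Real^m$.

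Sufficiency is the chain rule. Necessity would be easier if the
distances $r_{ij}$ were independent variables, but in a fixed
dimension they obey many constraints. For the same reason a
decomposition into central forces is not unique \cite{AT10}. Pair
forces might therefore fail to be integrable one by one, and yet
conspire to give a potential.

We exclude this in three steps. In \Appref{app:pyramid} all particles
but one are placed in a plane, which isolates a single term of the
integrability condition. Two reflections then show that this term is
unchanged when any uninvolved particle is rotated about the central
one. In \Appref{app:site} we deduce that $V$ is a sum of pair
potentials and of site energies, each depending only on the distances
from one particle to its neighbours. In \Appref{app:dens} we show
that, up to pair terms, a site energy depends on these distances only
through $d_i$.

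The first two steps make no use of \Eqref{dens}. They show that
\emph{any} conservative central pair force determined by the
separation and by the two unordered lists of neighbour species and
distances derives from site energies and pair potentials. The range
and regularity needed for this are stated in \Appref{app:pyramid}.

\subsection{How many particles are needed?}
A simulation has a fixed number $N$ of particles, and tests by hand
have used $N=3$. For the standard model the threshold can be found
exactly.

\emph{Theorem 2:} Let $n\ge3$, with one species and one density, and
let $W'<0$ on $(0,R)$. Fix any $N\ge4$. The law in \Eqref{law} is
conservative for $N$ particles if and only if it has the form of
\Eqref{eamforce} on the arguments attainable with $N$ particles. For
$N=3$ this is false.

The proof for $N\ge4$ is in \Appref{app:fixed}. The failure at $N=3$
is shown by
\begin{equation}
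  f(a,b,r)=-e^{-a-b}\,e^{W(r)}\,W'(r).
  \label{counter}
\end{equation}
For three particles $d_i+d_j-W(r_{ij})$ has the same value for every
pair, so this force derives from
\begin{equation}
  V=-\exp[-W(r_{12})-W(r_{13})-W(r_{23})].
\end{equation}
It passes every three-particle test, collinear or not. However,
$\partial f/\partial a$ depends on $b$, and $(a,b,r)$ fills an open
set already for $N=3$. The law is thus not of the form of
\Eqref{eamforce}, and it has no potential for any $N\ge4$. Note that
it is a product law whose weight $e^WW'$ is not proportional to $W'$.
Hence no argument based on three particles can simply dispense with
the additivity assumption of \Refcite{EW17}.

With several densities the threshold grows. \Appref{app:fixed} gives,
for every $m$, a law that is conservative for $N\le m+2$ but not for
$N=m+3$. No fixed number of particles would serve for all the weight
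functions in Theorem~1.

\subsection{Low dimensions and tensor densities}
Density gradients \cite{DN22} and the angular moments used in
machine-learned potentials \cite{D19} are sums of direction-dependent
weights, $d_i=\sum_jW_{\alpha_i\alpha_j}(\rvec_j-\rvec_i)$. We
therefore also consider a force
$\fvec_{\alpha\beta}(d_i,d_j,\rvec_j-\rvec_i)$ on $i$ from $j$ that
need not be central. The regularity assumed is as before.

\emph{Theorem 3:} Suppose that the pair force has finite range and
obeys $\fvec_{\alpha\beta}(a,b,\xvec)=-\fvec_{\beta\alpha}(b,a,-\xvec)$,
and that one of the following holds.

(a) The dimension $n\ge1$ is arbitrary, the force is given by
\Eqref{law}, and the components of $d_i$ are the partial densities
$d_i^\gamma=\sum_{j\in\gamma}w_{\alpha_i\gamma}(r_{ij})$, with
$w'_{\alpha\gamma}<0$ on $(0,R)$.

(b) The dimension is $n\ge2$, the weights $W_{\alpha\beta}(\xvec)$ are
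real analytic for $0<|\xvec|<R$, and $\fvec$ is real analytic in
$(a,b)$ on a product of convex open sets containing the attainable
densities.

Then the law is conservative if and only if it is the pair force
obtained by differentiating \Eqref{eam}. In case (b) the pair
potentials may depend on direction.

Case (a) contains the setting of \Refcite{EW17} in every dimension.
Case (b) contains all laws polynomial in a finite set of moments with
analytic weights and a common cutoff. Both are proved in
\Appref{app:chain}.

\section{Force laws in use}\label{Sec:uses}
In this section there is one density per particle, with a common
weight function satisfying $W'<0$ on $(0,R)$. The attainable arguments
are then all $a,b\ge W(r)$, and \Eqref{eamforce} implies
\begin{equation}
  \frac{\partial f_{\alpha\beta}}{\partial a}(a,b,r)
  =-\psi_\alpha''(a)\,W'(r)
  \label{test}
\end{equation}
for $a,b>W(r)$. The response to one density cannot depend on the
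other density, or on the species of the partner.

\emph{Product laws:} Let $f=A(a,b)\,\omega(r)$ be conservative for one
species. If $\psi''\equiv0$ it is an ordinary pair force. Otherwise
let $a_*$ be the supremum of the $a$ with $\psi''(a)\ne0$. Fixing such
an $a$ and any $b>a$ in \Eqref{test} gives $\omega=cW'$ wherever
$W(r)<a$, with $c\ne0$. This therefore holds wherever $W(r)<a_*$.
Taking $r$ close to $R$ now gives $c\,\partial_aA=-\psi''(a)$ for all
$a,b>0$, and likewise for $b$. Hence $A=g(a)+g(b)$. Both the
hypothesis and the conclusion of \Refcite{EW17} follow from the
existence of a potential. If $A$ is analytic then $a_*=\infty$. If
$a_*$ is finite, $\omega$ is free where $W(r)\ge a_*$, because the
amplitude is constant there.

\emph{Mixtures:} For $f=B_{\alpha\beta}(a+b)\,W'(r)$, \Eqref{test}
makes the symmetric matrix $B_{\alpha\beta}$ independent of $\beta$,
and so constant. This recovers the no-go theorem \cite{W13}. Theorem~1
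also shows that the remedy of \Refcite{VE19} is exhaustive. With one
density per particle, species can enter only through
$W_{\alpha\beta}$, $\psi_\alpha$ and $u_{\alpha\beta}$.

\emph{Pressure averages:} In SPH one takes $\omega\propto W'$, and the
densities include a constant self term. For a positive barotropic
pressure $p$ the variational amplitude is $p(a)/a^2+p(b)/b^2$
\cite{M05}. The alternative $[p(a)+p(b)]/ab$ is additive only if
$a^2[p(a)/a]'+b^2[p(b)/b]'=0$ for all $a,b$, that is, if $p\propto a$.
The geometric mean $2\sqrt{p(a)p(b)}/ab$ \cite{HK89} is additive only
if $p\propto a^2$. With summed densities, each is thus conservative
only when it coincides with the variational amplitude.

\emph{Equilibrium:} Add the DPD thermostat, and try as a stationary
state the Maxwellian at the thermostat temperature times a positive
differentiable function $\pi$ of the positions. The thermostat leaves
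this invariant \cite{EW95}. The streaming terms vanish for all
velocities exactly when
$\Fvec_i=k_{\rm B}T\,\partial\ln\pi/\partial\rvec_i$. Our theorems
therefore also list the laws that admit a Gibbs state.

\section{Conclusions}\label{Sec:conclusions}
Espa\~nol and Warren recommended that an MDPD force always be derived
from a displayed potential \cite{EW17}. We have shown that nothing is
lost by following this advice with the embedded atom form. A
conservative model outside that family must use information other
than the separation and the two sets of densities. We have also seen
that a force may pass every test with three particles and still have
no potential for four.

Some cases remain open. In one and two dimensions we have not treated
arbitrary weight functions with merely differentiable laws, and for
tensor densities we have needed analyticity and a common cutoff.
Weights of infinite range, and laws singular at zero density, are
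outside our hypotheses. We also do not know whether $m+3$ particles
suffice for a generic set of $m$ densities.

\appendix

\section{Pyramids and reflections}\label{app:pyramid}
A \emph{label} $\xi=(\gamma,r)$ is a species together with a distance.
For a given pair of particles we call all the others
\emph{spectators}. Let $S$ and $T$ be the unordered lists of their
labels as seen from the first and the second member of the pair. This
appendix and the next use only the following properties. The pair
force is a function of the two species, the separation, $S$ and $T$.
It ignores entries with distance at least $R$. It is continuous, with
continuous derivatives in the distances of $S$ and $T$, on a
neighbourhood of the realizable arguments. Throughout, $n\ge3$ and the
law is conservative for the system considered.

\emph{Third law:} Put all particles in the hyperplane $z=0$, and move
the heights $(z_1,z_2)$ of two of them round the boundary of
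$[0,\epsilon]^2$. The normal force on particle 1 is
$\sum_jf_{1j}(z_1-z_j)/r_{1j}$, and the coefficients $f_{1j}/r_{1j}$
change by $o(1)$. The work done is therefore
\[
  \epsilon^2(f_{12}-f_{21})/r_{12}+o(\epsilon^2),
\]
so $f_{12}=f_{21}$. In an arbitrary configuration each spectator can
be rotated about the axis of the pair into a common plane without
changing $S$ or $T$. Coincident particles are avoided by a small
perturbation. By continuity $f_{ij}=f_{ji}$ always holds.

\emph{Pyramids:} The work is now $\sum_ef_e\,dr_e$, summed over pairs
$e$. Regard $f_e$ as a function of independent distances, and take a
closed loop of size $\epsilon$. If the distances other than $r_e$ are
frozen at their initial values, $f_e\,dr_e$ integrates to zero.
Subtracting this and expanding gives
\begin{equation}
  \oint\sum_ef_e\,dr_e=\sum_{e'\ne e}
  \frac{\partial f_e}{\partial r_{e'}}\oint r_{e'}\,dr_e
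  +o(\epsilon^2).
  \label{loop}
\end{equation}
Place particle 0 at height $h\ne0$ and all others at $z=0$, and use
the same square in $(z_1,z_2)$. Only two distances change to first
order, namely $\delta r_{0j}=-hz_j/r_{0j}$ for $j=1,2$. The work is
\[
  \frac{\epsilon^2h^2}{r_{01}r_{02}}
  \left(\frac{\partial f_{02}}{\partial r_{01}}
  -\frac{\partial f_{01}}{\partial r_{02}}\right)+o(\epsilon^2).
\]
The bracket must vanish. Letting $h\to0$ we find that
\begin{equation}
  \frac{\partial f_{01}}{\partial r_{02}}
  =\frac{\partial f_{02}}{\partial r_{01}}
  \label{K}
\end{equation}
for any three particles in \emph{any planar configuration}, however
many other particles it contains.

\emph{Reflections:} Use polar coordinates in the plane, centred on
particle 0. Assume first that the radii are distinct and that
$(\theta_2-\theta_1)/\pi$ is irrational. Let $H$ be the common value
in \Eqref{K}, and take $l\ge3$. Reflecting particle $l$ in the line
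through 0 and 1 preserves $r_{0l}$ and $r_{1l}$, and hence the left
side of \Eqref{K}. Reflecting it in the line through 0 and 2 preserves
the right side. Both reflections thus preserve $H$. Their product
rotates $l$ by $2(\theta_2-\theta_1)$, and the multiples of this angle
are dense. So $H$ does not depend on $\theta_l$. By continuity the
restrictions on the radii and on $\theta_2-\theta_1$ can be dropped.

To restate this, fix the pair $(0,1)$ at separation $r$, and write
$f=f_{01}$, $s_l=r_{0l}$ and $t_l=r_{1l}$. Each $(s_l,t_l)$ ranges
over the convex open set
\[
  \Omega_r=\{(s,t):|s-t|<r<s+t\}
\]
and its boundary. Rotation about particle 0 sweeps out all the allowed
$t_l$ at fixed $s_l$. Since the roles of 0 and 1 can be exchanged, we
have for distinct spectators $k$ and $l$
\begin{equation}
  \begin{split}
  &\partial f/\partial s_k\ \text{is independent of}\ t_l,\\
  &\partial f/\partial t_k\ \text{is independent of}\ s_l.
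  \end{split}
  \label{mirror}
\end{equation}

\emph{Periodic boxes:} Suppose the force vanishes beyond some
$R_*\ge R$. Then \Eqref{K} is trivial unless $r_{01},r_{02}<R_*$, and
particles farther than $2R_*$ from particle 0 do not affect it. All
the tests above can be made within $3R_*$ of one particle. Theorems 1
and 2 therefore also hold in a periodic cube of side greater than
$7R_*$.

\section{Site energies}\label{app:site}
We first remove the restriction $k\ne l$ from \Eqref{mirror}. Take a
rectangle $[s,s']\times[t,t']\subset\Omega_r$ in the variables of
spectator $k$, and let $D$ be the alternating sum of $f$ over its
corners. Writing $D$ in terms of integrals of $\partial f/\partial s_k$
shows that it is independent of every other $t_l$. Using
$\partial f/\partial t_k$ instead shows that it is independent of every
other $s_l$. So $D$ does not depend on where the other spectators are.
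Since they can be moved out of range, it does not depend on their
number or species either.

We may thus evaluate $D$ with one further spectator in play, of the
same species as $k$. Displaying only these two, put
\[
  g(\tau,\tau')=f\big((s',\tau),(s,\tau')\big)
  -f\big((s,\tau),(s,\tau')\big)
\]
for $\tau,\tau'\in[t,t']$. By \Eqref{mirror}, $g$ is independent of
$\tau'$. It is also symmetric, because exchanging $\tau$ and $\tau'$
changes neither $S$ nor $T$. Hence $g$ is constant and
$D=g(t',t)-g(t,t)=0$. This step is the one that requires four
particles.

It follows that $\partial f/\partial s_k$ is independent of all the
$t$'s. The form $\sum_k(\partial f/\partial s_k)\,ds_k$ is then defined
for all positive $s_k$. It is locally exact, and so exact. Call its
integral $P_\alpha(\beta,r|S)$, where $\alpha$ and $\beta$ are the
species of 0 and 1, normalized to vanish when all $s_k\ge R$. This
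function is symmetric in the entries of $S$, ignores those out of
range, and is jointly continuous in $r$ and the $s_k$ together with
its $s_k$ derivatives. Treating the $t$'s in the same way, and using
the third law, we obtain
\begin{equation}
  f=f^0_{\alpha\beta}(r)+P_\alpha(\beta,r|S)+P_\beta(\alpha,r|T).
  \label{split}
\end{equation}
Indeed, $f$ minus the last two terms has zero gradient in the
spectator variables, which range over a convex set. It therefore
equals the force $f^0_{\alpha\beta}=f^0_{\beta\alpha}$ of an isolated
pair.

Now let $X=(\xi_1,\xi_2,\dots)$ list all the neighbours of a particle
of species $\alpha$, at distances $r_j$, and put
$P_j=P_\alpha(\xi_j|X\setminus\xi_j)$. Every list can be realized in a
plane, so \Eqref{K} gives
\begin{equation}
  \partial P_j/\partial r_l=\partial P_l/\partial r_j
  \qquad(j\ne l).
  \label{closed}
\end{equation}
The integral of $\sum_jP_j\,dr_j$ round every coordinate rectangle
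vanishes. Hence $P_j=-\partial\Psi_\alpha/\partial r_j$ for a
continuously differentiable function $\Psi_\alpha(X)$.

If $r_j\ge R$, \Eqref{closed} shows that $P_j$ is independent of the
other distances. Moving these out of range gives $P_j=0$. So
$\Psi_\alpha$ ignores entries out of range, and the normalization
$\Psi_\alpha(\emptyset)=0$ defines it consistently on unordered lists
of all lengths. By \Eqref{split} the forces derive from the site
energies $\Psi_\alpha$, together with pair potentials whose derivatives
are $-f^0_{\alpha\beta}$.

\section{From site energies to densities}\label{app:dens}
We now use \Eqref{dens}. For a given central species, which we often
suppress, write $W(\xi)$ for the weight of a label and $d(X)$ for the
density produced by a list. A sum of lists denotes their union,
counted with multiplicity. Call velocities $v_j=\dot r_j$ of the
entries \emph{neutral} if $\sum_jv_jW'(\xi_j)=0$. Since
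\[
  \partial P(\xi|S)/\partial s_k=\nabla_af\cdot W'(\xi_k),
\]
with the same vector $\nabla_af$ for every $k$, we have
\begin{equation}
  P(\xi|S)\ \text{is stationary under neutral motions of}\ S.
  \label{neutral}
\end{equation}

\emph{The pair part:} For neutral $v$ let
$\ell=\sum_jv_j\,\partial\Psi/\partial r_j$. Append to the list an
entry $\zeta$ at rest, at distance $\rho$. By \Eqref{closed} and
\Eqref{neutral},
\[
  \frac{\partial\ell}{\partial\rho}
  =-\sum_jv_j\frac{\partial P(\zeta|X)}{\partial r_j}=0 .
\]
Taking $\rho\ge R$ shows that entries at rest do not affect $\ell$.
Equal labels have equal $\partial\Psi/\partial r_j$, so only the total
velocity assigned to each label matters. Any two neutral motions can
then be evaluated on a common list. Thus $\ell$ is a linear functional
on the finitely supported functions $v(\xi)$ that satisfy
$\sum_\xi v(\xi)W'(\xi)=0$.

Choose labels $\eta_\mu$ whose vectors $W'(\eta_\mu)$ form a basis for
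the span of all the $W'(\xi)$, and expand
$W'(\xi)=\sum_\mu c_\mu(\xi)W'(\eta_\mu)$. If $\delta_\xi$ denotes unit
velocity of the label $\xi$, then
$v_\xi=\delta_\xi-\sum_\mu c_\mu(\xi)\delta_{\eta_\mu}$ is neutral.
Evaluating $\ell(v_\xi)$ on the list made of $\xi$ and the $\eta_\mu$
shows that it is continuous in the distance of $\xi$, and zero beyond
$R$. Define $\chi$ by $\chi'(\xi)=\ell(v_\xi)$, with $\chi=0$ beyond
$R$.

A neutral $v$ satisfies $\sum_jv_jc_\mu(\xi_j)=0$, and so equals
$\sum_jv_jv_{\xi_j}$. Therefore $\ell(v)=\sum_jv_j\chi'(\xi_j)$, and
\begin{equation}
  \Phi(X)=\Psi(X)-\sum_j\chi(\xi_j)
\end{equation}
is constant along differentiable paths of constant density. It
remains to compare lists of equal density that are not joined by such
a path.

\emph{Reservoirs:} Fix $\lambda\ge0$, and let $E$ be the span of the
$W'(\xi)$ over labels with distance greater than $\lambda$. Integrating
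inwards from $R$ shows that $E$ also contains the corresponding
$W(\xi)$. Choose a list $K$ of such labels whose vectors $W'$ form a
basis of $E$. By the inverse function theorem there is a
differentiable family of lists $K(q)$, for small $q\in E$, with
$K(0)=K$ and $d(K(q))=d(K)+q$.

Let $Y$ and $Y'$ be any lists with distances greater than $\lambda$.
Pad them with entries out of range so that their species match, and
interpolate the distances linearly to get a path $Y(\tau)$. For a
large integer $L$, the path
\begin{equation}
  Y(\tau)+L\,K\big([d(Y)-d(Y(\tau))]/L\big)
  \label{reservoir}
\end{equation}
has constant density, where the factor $L$ means $L$ copies. It joins
$Y+LK$ to $Y'+LK'$, where $K'\to K$ as $L\to\infty$. If $d(Y)=d(Y')$
then $K'=K$.

\emph{Removing the reservoir:} Let $d(X)=d(X')$ for a central species
$\alpha$, and define
\[
  \Delta(Z)=\Phi(X+Z)-\Phi(X'+Z).
\]
\Eqref{reservoir} with $\lambda=0$ shows that $\Delta$ vanishes for
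some list $Z$. We will show that $\Delta$ is independent of $Z$. Call
$\rho>0$ \emph{safe} if appending an entry with distance greater than
$\rho$ to any $Z$ leaves $\Delta$ unchanged. Clearly $R$ is safe. We
claim that if $\rho$ is safe, so is $\rho/2$.

Take any $Z$, and a label $\xi=(\beta,r)$ with $r>\rho/2$. Consider a
pair of species $\alpha,\beta$ at separation $r$. Realize $X+Z$ around
the first member by spectators with $t=\sqrt{s^2+r^2}$, and let $Y$ be
the list seen by the second member. Obtain $Y'$ from $X'+Z$ in the
same way. All distances in $Y$ and $Y'$ exceed $r$.

Apply \Eqref{reservoir} for the central species $\beta$, with
$\lambda=r$. Each entry of $K$ has a distance $t>r$, so that
$t+r>\rho$. We can therefore choose $s$ for it with
\[
  \max(\rho,t-r)<s<t+r .
\]
Then $(s,t)\in\Omega_r$. For large $L$ this remains true when $t$ is
replaced by the corresponding distance in $K'$. Let $U$ consist of $L$
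copies of the labels with these distances $s$. We now have two
realizable arrangements,
\begin{align*}
  S&=X+Z+U, & T&=Y+LK,\\
  S'&=X'+Z+U, & T'&=Y'+LK'.
\end{align*}

They give the same two densities, and hence the same pair force. The
last term of \Eqref{split} is also the same in both, by
\Eqref{neutral}, since $T$ and $T'$ are joined at constant density.
It follows that $P_\alpha(\xi|S)=P_\alpha(\xi|S')$, which says that
$\partial_r\Delta(Z+U+\xi)=0$ at fixed $U$. All distances in $U$
exceed $\rho$, so $U$ may be deleted. Thus $\Delta(Z+\xi)$ is constant
for $r>\rho/2$, and taking $r\ge R$ shows that it equals $\Delta(Z)$.
This proves the claim.

By induction $R/2^k$ is safe for every $k$. So $\Delta$ is constant,
and therefore zero. In particular $\Phi(X)=\Phi(X')$, and we may write
$\Phi_\alpha(X)=\psi_\alpha(d(X))$. Substituting into \Eqref{split}
gives \Eqref{eamforce}, with
\[
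  u'_{\alpha\beta}(r)=-f^0_{\alpha\beta}(r)
  +\chi'_\alpha(\beta,r)+\chi'_\beta(\alpha,r).
\]
This completes the proof of Theorem~1.

\section{A fixed number of particles}\label{app:fixed}
For one species, Appendices \ref{app:pyramid} and \ref{app:site} apply
to any fixed $N\ge4$, with unwanted particles placed out of range.
They give a site energy $\Psi$ depending on $N-1$ distances. When all
of these are less than $R$, we may use $w_j=W(r_j)$ as coordinates on
an open cube. For $l\ne j$,
\begin{equation}
  \frac{\partial}{\partial w_l}\frac{\partial\Psi}{\partial w_j}
  =-\frac{\partial_af(d_0,d_j,r_j)}{W'(r_j)} .
  \label{M}
\end{equation}
The left side is symmetric in $j$ and $l$, and the right side does not
involve the choice of $l$. So all these derivatives equal one
continuous symmetric function $M(w)$.

Take $j=1$, and realize $w$ with neighbours 2 and 3 off the line
through 0 and 1. We can then change $r_2$ and $r_3$ slightly, keeping
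$w_2+w_3$ and the distances to particle 1 fixed. This leaves the right
side of \Eqref{M} unchanged. By symmetry $M$ is locally invariant
under transfers between any two coordinates. The slices
$\sum_jw_j=\text{const}$ are convex, so $M=\psi''(\sum_jw_j)$ for some
twice continuously differentiable $\psi$. The mixed derivatives of
$\Psi-\psi$ vanish, and hence
\begin{equation}
  \Psi=\psi\Big(\sum_jW(r_j)\Big)+\sum_j\chi(r_j)
  \label{fixedN}
\end{equation}
on the cube.

To include neighbours out of range, fix $r_2,r_3,\ldots<R$ and use
\Eqref{fixedN} to define $\chi(r_1)$ for all $r_1>0$. This extension is
continuously differentiable, and constant beyond $R$. By continuity
\Eqref{fixedN} now holds whenever at least one neighbour is in range.
When none is, it defines $\psi(0)$. Together with \Eqref{split} and
the example in \Eqref{counter}, this proves Theorem~2.

For the example with $m$ densities take $W=(w,w^2,\dots,w^m)$, where
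$w$ is a scalar weight with $w'<0$ on $(0,R)$. By Newton's identities
there is a polynomial $Q$ such that, for any $m+1$ numbers $w_l$,
\begin{align*}
  \sum_lw_l^{m+1}={}&Q\Big(\sum_lw_l,\dots,\sum_lw_l^m\Big)\\
  &+(-1)^m(m+1)\prod_lw_l .
\end{align*}
Consider the law
\[
  f=-(w^{m+1})'\,\big[2w^{m+1}+Q(a-W)+Q(b-W)\big],
\]
with $w$ and $W$ evaluated at $r$. For $N\le m+2$ a pair has at most
$m$ spectators, so the product in the identity vanishes. The force
then derives from $\frac12\sum_i[\sum_jw(r_{ij})^{m+1}]^2$. For
$N=m+3$, writing $w_j=w(r_{0j})$, the left side of \Eqref{K} minus the
right side is
\[
  (-1)^m(m+1)^2\,w_1'w_2'\,(w_1^m-w_2^m)\,w_3\cdots w_{m+2}.
\]
This is non-zero when all neighbours are in range and
$r_{01}\ne r_{02}$, so there is no potential.

\section{Open chains}\label{app:chain}
To prove Theorem~3, put $G=\partial\fvec/\partial a$ and
$J=\partial W/\partial\xvec$. These are $n\times m$ and $m\times n$
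matrices. Let $\rho$ be the smallest number, not less than $R$, beyond
which the pair force is independent of the densities.

Place particle 0, of species $\alpha$, at the origin. Place particles
1 and 2, of species $\beta$ and $\gamma$, at $\xvec$ and $\yvec$, with
$|\xvec-\yvec|>\rho$. Require every other particle to be farther than
$\rho$ from 1 or from 2. The direct force between 1 and 2 is that of
an isolated pair, and does no work round a closed loop. Apart from
this force, $\Fvec_1$ depends on $\yvec$ only through $d_0$, and
$\Fvec_2$ depends on $\xvec$ only through $d_0$. Zero work round small
rectangles in $(\xvec,\yvec)$ then gives
\begin{equation}
  G_{\alpha\beta}(a,b,\xvec)\,J_{\alpha\gamma}(\yvec)
  =\big[G_{\alpha\gamma}(a,c,\yvec)\,J_{\alpha\beta}(\xvec)\big]^\top,
  \label{chain}
\end{equation}
where $(a,b,c)=(d_0,d_1,d_2)$.

\emph{Case (a):} Work on a line, with 1 at $-r$ and 2 at $s\in(0,R)$,
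where $r+s>\rho$. Then \Eqref{chain} reads
\begin{equation}
  \frac{\partial f_{\alpha\beta}(a,b,r)}{\partial a^\gamma}\,
  w'_{\alpha\gamma}(s)
  =\frac{\partial f_{\alpha\gamma}(a,c,s)}{\partial a^\beta}\,
  w'_{\alpha\beta}(r).
  \label{chaina}
\end{equation}
Spectators just to the right of $-r-R$ change only $b$. Those just to
the left of $s+R$ change only $c$. Those between $s$ and $R$ change $a$
and $c$. All these positions are allowed, and each group can add any
non-negative amount to each component of its target. So
\Eqref{chaina} holds, with inequalities read by components, for all
$a\ge W_{\alpha\beta}(r)+W_{\alpha\gamma}(s)$, all
$b\ge W_{\beta\alpha}(r)$, and all sufficiently large $c$.

If $r>\max(R,\rho-R)$, take $s$ close to $R$. The right side vanishes,
so $\nabla_af=0$ for all positive $a$, and by continuity for all
attainable $a$. The third law gives $\nabla_bf=0$. The definition of
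$\rho$ now forces $\rho=R$.

For $r<R$ and $a>W_{\alpha\beta}(r)$, any two choices of $(b,r)$ can be
compared with the same $(c,s)$. Therefore
\[
  \partial f_{\alpha\beta}/\partial a^\gamma
  =-M_\alpha^{\beta\gamma}(a)\,w'_{\alpha\beta}(r)
\]
for a matrix $M_\alpha(a)$, which is symmetric by \Eqref{chaina}.

In particular $\nabla_af$ is independent of $b$ on the attainable set,
which is a product of shifted orthants. This gives \Eqref{split}, with
$P(\xi|S)$ depending on $S$ only through $d(S)$. The symmetry of $M$
gives \Eqref{closed} when the other neighbours make all partial
densities positive. The general case follows by adding neighbours of
each species and letting their distances tend to $R$. The construction
of $\Psi$, $\chi$ and $\Phi$ used only these facts, and not the
dimension. Moreover $\Delta$ is now constant at once, because
$P(\xi|X+Z)=P(\xi|X'+Z)$. We again obtain \Eqref{eamforce}.

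\emph{Case (b):} Discard linearly redundant components of the
densities. Then the columns of the matrices $J_{\alpha\gamma}(\yvec)$
span $\Real^m$ as $\gamma$ runs over species and $\yvec$ over
\emph{any} non-empty open subset of the punctured ball
$0<|\yvec|<R$. Otherwise some non-zero combination of the weights
would be constant on that subset for every $\gamma$. It would be
constant on the connected punctured ball by analyticity, and zero by
continuity at the cutoff.

Take $0<|\yvec|<R$, $\xvec\cdot\yvec<0$ and $|\xvec-\yvec|>\rho$.
Spectators near $\xvec+R\xvec/|\xvec|$ affect only $b$, those near
$\yvec+R\yvec/|\yvec|$ affect only $c$, and those near $\yvec$ affect
$a$ and $c$. All these positions are allowed. By the spanning property
we can choose finitely many spectators so that the map from their
positions to $(a,b,c)$ has a surjective derivative. Then \Eqref{chain}
holds on an open set of $(a,b,c)$, and by analyticity on the whole
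domain.

If $|\xvec|>\max(R,\rho-R)$, the right side of \Eqref{chain} vanishes
for an open set of $\yvec$. The spanning property gives $G=0$, and so
again $\rho=R$.

Now let $0<|\xvec_0|<R$. Choose points $\yvec_\mu$ just inside the
cutoff and nearly opposite to $\xvec_0$, together with species
$\gamma_\mu$ and vectors $\mathbf v_\mu$, such that the
$J_{\alpha\gamma_\mu}(\yvec_\mu)\mathbf v_\mu$ form a basis of
$\Real^m$. Apply \Eqref{chain} to each $\mathbf v_\mu$, with $c$ held
fixed. For $\xvec$ near $\xvec_0$ this yields
\begin{equation}
  G_{\alpha\beta}(a,b,\xvec)=J_{\alpha\beta}(\xvec)^\top M_\alpha(a),
  \label{GM}
\end{equation}
where $M_\alpha$ is independent of $\beta$, $b$ and $\xvec$. By the
spanning property, the matrices obtained on overlapping neighbourhoods
agree. Hence one matrix serves on the whole punctured ball, and
\Eqref{GM} is trivial outside it.

Substituting \Eqref{GM} into \Eqref{chain} shows that $M_\alpha$ is
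symmetric. Each row of $G$ is a gradient in $a$, so by the spanning
property each row of $M_\alpha$ is too. On a convex domain $M_\alpha$
is therefore the Hessian of a function $\psi_\alpha$. Integrating
\Eqref{GM}, and using the third law for the dependence on $b$, we find
\begin{align*}
  \fvec_{\alpha\beta}={}&J_{\alpha\beta}(\xvec)^\top\nabla\psi_\alpha(a)
  -J_{\beta\alpha}(-\xvec)^\top\nabla\psi_\beta(b)\\
  &+\fvec^{\,0}_{\alpha\beta}(\xvec).
\end{align*}
The first two terms are the forces generated by
$\sum_i\psi_{\alpha_i}(d_i)$. The remainder is independent of the
densities and conservative for two particles, so it derives from a
pair potential. This completes the proof of Theorem~3.

\begin{thebibliography}{99}
\bibitem{HK92} P. J. Hoogerbrugge and J. M. V. A. Koelman, Europhys.
Lett. \textbf{19}, 155 (1992).
\bibitem{EW95} P. Espa\~nol and P. B. Warren, Europhys. Lett.
\textbf{30}, 191 (1995).
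\bibitem{GW97} R. D. Groot and P. B. Warren, J. Chem. Phys.
\textbf{107}, 4423 (1997).
\bibitem{PF01} I. Pagonabarraga and D. Frenkel, J. Chem. Phys.
\textbf{115}, 5015 (2001).
\bibitem{TNM02} S. Y. Trofimov, E. L. F. Nies, and M. A. J. Michels,
J. Chem. Phys. \textbf{117}, 9383 (2002).
\bibitem{W03} P. B. Warren, Phys. Rev. E \textbf{68}, 066702 (2003).
\bibitem{DB84} M. S. Daw and M. I. Baskes, Phys. Rev. B \textbf{29},
6443 (1984).
\bibitem{M05} J. J. Monaghan, Rep. Prog. Phys. \textbf{68}, 1703
(2005).
\bibitem{ER03} P. Espa\~nol and M. Revenga, Phys. Rev. E \textbf{67},
026705 (2003).
\bibitem{SS16} T. Sanyal and M. S. Shell, J. Chem. Phys. \textbf{145},
034109 (2016).
\bibitem{LDN26} M. C. Lesniewski, M. R. DeLyser, and W. G. Noid,
arXiv:2606.16998.
\bibitem{BLC24} F. Bigi, M. F. Langer, and M. Ceriotti,
arXiv:2412.11569.
\bibitem{HD26} J. H\"anseroth and C. Dre{\ss}ler, arXiv:2610.00585.
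\bibitem{W13} P. B. Warren, Phys. Rev. E \textbf{87}, 045303 (2013).
\bibitem{EW17} P. Espa\~nol and P. B. Warren, J. Chem. Phys.
\textbf{146}, 150901 (2017); arXiv:1612.04574.
\bibitem{VE19} P. Vanya and J. A. Elliott, arXiv:1907.13572.
\bibitem{AT10} N. C. Admal and E. B. Tadmor, J. Elast. \textbf{100},
63 (2010).
\bibitem{DN22} M. R. DeLyser and W. G. Noid, J. Chem. Phys.
\textbf{156}, 034106 (2022).
\bibitem{D19} R. Drautz, Phys. Rev. B \textbf{99}, 014104 (2019).
\bibitem{HK89} L. Hernquist and N. Katz, Astrophys. J. Suppl. Ser.
\textbf{70}, 419 (1989).
\end{thebibliography}

\end{document}
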